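\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Trotter energy error for Coulomb systems]{Resonances and the sharp energy error of the Trotter formula for Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of one step of the Lie--Trotter and Strang formulas for $N$-body Schr\"odinger operators with Coulomb interactions. A non-threshold eigenvalue $E$ turns into resonances $E+(1-i)\gamma\tau^{3/2}+o(\tau^{3/2})$, where $\tau$ is the time step and $\gamma$ is an explicit sum of contact densities. When $\gamma>0$, the bound state has a Lorentzian line and obeys an exponential decay law, uniformly for all times. As an application, we determine the accuracy of Trotterized phase estimation.
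\end{abstract}

\maketitle

\section{Introduction}
Consider $N\geq2$ quantum particles in $\R^3$, which evolve according to $i\partial_tu=Hu$, where $H=T+V$ and
\begin{equation}\label{ham}
T=-\sum_{j}\frac{\Delta_j}{2m_j},\qquad
V=\sum_{j<k}\Big(\frac{c_{jk}}{|x_j-x_k|}+v_{jk}(x_j-x_k)\Big),
\end{equation}
with $c_{jk}\in\R$. Either the centre of mass is removed, or $m_1=\infty$ and $x_1=0$. The main case is $v_{jk}=0$, which describes atoms, ions, and molecules with moving nuclei. In general we assume that each $v_{jk}$ is real valued and extends to a bounded holomorphic function, vanishing at infinity, on a cone
\begin{equation}\label{cone}
\{z\in\C^3:\ |\Im z|<\epsilon_0|\Re z|\},\qquad 0<\epsilon_0<1.
\end{equation}
This allows for Yukawa forces, and for any number of clamped nuclei with Gaussian charge distributions.

The standard way to simulate this evolution, on classical and on quantum computers, is to iterate the Strang step
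\begin{equation}\label{strang}
U_\tau=e^{-i\tau T/2}e^{-i\tau V}e^{-i\tau T/2},
\end{equation}
or one of its variants
\begin{equation}\label{others}
e^{-i\tau V}e^{-i\tau T},\qquad e^{-i\tau T}e^{-i\tau V},\qquad e^{-i\tau V/2}e^{-i\tau T}e^{-i\tau V/2}.
\end{equation}
The classical error bounds \cite{JL} require a regular potential. Coulomb singularities were treated by Burgarth, Facchi, Hahn, Johnsson and Yuasa \cite{BFHJY} for hydrogen, by Becker, Galke, Salzmann and van Luijk \cite{BGSL} for general data, and by Fang, Wu and Soffer \cite{FWS} for many particles. The last paper proves, for pure Coulomb forces, that
\begin{equation}\label{quarter}
\|(e^{-i\tau V}e^{-i\tau T})^nf-e^{-itH}f\|\lesssim t\,\tau^{1/4}\|f\|_{H^2},\qquad t=n\tau.
\end{equation}

One of the main uses of product formulas is the computation of energies. Write $U_\tau=e^{-i\tau H_\tau}$, where the \emph{effective Hamiltonian} $H_\tau$ has its spectral measure carried by $(-\pi/\tau,\pi/\tau]$. Phase estimation with the step $U_\tau$ measures $H_\tau$ in place of $H$, so one needs to know what becomes of an eigenvalue $E$ of $H$. For matrices, perturbation theory gives the answer, and the Strang step moves $E$ by $O(\tau^2)$ \cite{HSSA,YC}. For \eqref{ham} this argument is not available. The continuous spectrum of $e^{-i\tau H}$ covers the unit circle, so that even the ground state is an embedded eigenvalue, and $U_\tau-e^{-i\tau H}$ is not small in norm. From \eqref{quarter} one only learns that the energy error is $O(\tau^{1/4})$, and that an eigenstate is correctly propagated for $t\ll\tau^{-1/4}$.

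It was observed in \cite{BFHJY} that the Trotter dynamics ionizes the hydrogen atom. Bal \cite{Bal} has recently developed a scattering theory for splitting methods. He also discusses the ionization of bound states, with a rate given by the Fermi golden rule of first-order perturbation theory.\footnote{We have seen only part of that preprint.} To our knowledge, the true order of the energy error and the lifetime of a bound state have not been established for any Coulomb system. We determine both, together with the constants.

Recall that the thresholds of $H$ are $0$ and the sums of eigenvalues of disjoint proper subsystems. Let $E$ be an eigenvalue of $H$ which is not a threshold; every discrete eigenvalue qualifies. Its multiplicity $M$ is finite. On $\ker(H-E)$ we define the non-negative \emph{contact form}
\begin{equation}\label{contact}
\Gamma(\varphi,\psi)=\frac{\zeta(3/2)}{\sqrt\pi}\sum_{j<k}\frac{c_{jk}^2}{\sqrt{m_{jk}}}\,\langle\varphi,\delta(x_j-x_k)\psi\rangle,
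\end{equation}
where $m_{jk}=(m_j^{-1}+m_k^{-1})^{-1}$ and $\zeta$ is the Riemann zeta function. Let $\psi_1,\dots,\psi_M$ be an orthonormal basis which diagonalizes $\Gamma$, and set $\gamma_l=\Gamma(\psi_l,\psi_l)$. Our main result is the following.

\begin{theorem}\label{main}
Let $U_\tau$ be given by \eqref{strang}. There are a disc centred at $E$ and a dense subspace $\cD\subset L^2$, containing $\ker(H-E)$, with the following properties. For small $\tau>0$ and $f,g\in\cD$, the function $z\mapsto\langle g,(H_\tau-z)^{-1}f\rangle$ continues meromorphically from $\Im z>0$ to the disc. Its poles lie among $M$ points, independent of $f$ and $g$, which satisfy
\begin{equation}\label{res}
z_l(\tau)=E+(1-i)\gamma_l\,\tau^{3/2}+o(\tau^{3/2}),\qquad l=1,\dots,M.
\end{equation}
Moreover, the continued function satisfies
\begin{equation}\label{limit}
\lim_{\tau\to0}\tau^{3/2}\langle g,(H_\tau-E-\tau^{3/2}\kappa)^{-1}f\rangle
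=\sum_{l=1}^M\frac{\langle g,\psi_l\rangle\langle\psi_l,f\rangle}{(1-i)\gamma_l-\kappa},
\end{equation}
locally uniformly for $\kappa\in\C$ different from the points $(1-i)\gamma_l$.
\end{theorem}

This yields the shape of the spectral line, and a decay law with no restriction on the number of steps.

\begin{theorem}\label{decay}
Let $U_\tau$ be any of the steps \eqref{strang}, \eqref{others}, and let $\psi=\psi_l$, $\gamma=\gamma_l$. If $\gamma>0$, then as $\tau\to0$ the spectral measure of $\tau^{-3/2}(H_\tau-E)$ in the state $\psi$ converges in total variation to
\begin{equation}\label{cauchy}
\mathcal L_\gamma=\frac1\pi\,\frac{\gamma\,dx}{(x-\gamma)^2+\gamma^2},
\end{equation}
and
\begin{equation}\label{law}
\lim_{\tau\to0}\ \sup_{n\geq0}\Big|\langle\psi,U_\tau^n\psi\rangle-e^{-in\tau\left(E+(1-i)\gamma\tau^{3/2}\right)}\Big|=0.
\end{equation}
If $\gamma=0$, the spectral measure converges weakly to $\mathcal L_0:=\delta_0$.
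\end{theorem}

If $E=\inf\sigma(H)$ is a discrete eigenvalue, its eigenfunction is continuous and everywhere positive \cite{Simon82}. Hence $\gamma>0$ as soon as some $c_{jk}\neq0$. For $H=-\Delta/2-Z/|x|$, the $s$-state with principal quantum number $p$ has
\[
\gamma=\frac{\zeta(3/2)}{\pi^{3/2}}\,\frac{Z^5}{p^3}\approx0.469\,\frac{Z^5}{p^3}.
\]
Fermionic states are covered too, provided their energy is not a threshold of the unrestricted operator $H$. Indeed, embedded eigenvalues are allowed, and $\Gamma$ is invariant under permutations of identical particles.

Thus the exponent $1/4$ is replaced by $3/2$, both in the energy error and in the time of validity, and $3/2$ is optimal whenever $\gamma>0$. Section \ref{sharp} makes this precise for the dynamics. In Section \ref{appl} we apply it to phase estimation. Since the shift equals the half-width, the exact energy turns out to be, to leading order, the first quartile of the measured ones.

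The proof is based on complex dilations \cite{BC,Simon73}. Yajima \cite{Yajima} applied them to time-periodic fields, and Mertig and Shudo \cite{MS} used them to compute resonances of kicked systems. The passage from a resonance to a decay law through the spectral measure is in the spirit of Hunziker \cite{Hunziker}. The obstacle in our case is that the factor $e^{-i\tau V}$ cannot be dilated. Under $x\mapsto e^{i\theta}x$, the modulus of $e^{-i\tau c/|x|}$ becomes $e^{-\tau c\sin\theta/|x|}$, which is not even locally integrable if $c<0$.

Our idea is to dilate the whole product \eqref{strang}. We integrate the two Gaussian kernels along a contour which stays real within distance $\sqrt\tau$ of each collision. The contour comes from a vector field of Graf \cite{Graf}, which G\'erard \cite{Gerard} used for complex distortions of $N$-body Hamiltonians. At the scale $\sqrt\tau$ the Gaussians are hardly affected, and they average out the local singularity of the kick. The dilated step can then be treated by perturbation theory.

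The method does not cover two or more clamped point nuclei. For states with $\gamma=0$ we do not identify the first non-zero correction. Space is not discretized, and we do not track the dependence of the remainders on $N$.

\medskip\noindent\textbf{Notation.} We write $\|\cdot\|$ for the $L^2$ norm and for operator norms, and $H^s$ for Sobolev spaces. We set $(g,f)=\int gf$ and $\langle g,f\rangle=(\bar g,f)$. The transpose $A^t$ refers to the bilinear form $(\cdot,\cdot)$, and $A$ is called symmetric if $A^t=A$. Functions of $T$ and multiplication operators are symmetric. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For $z\in\C^d$ we put $z^2=\sum z_j^2$, and $|y|$ is continued to the cone \eqref{cone} as $(y^2)^{1/2}$. The constants implicit in $\lesssim$ do not depend on $\tau\in(0,1]$.

\section{Dilations and Gaussian convolutions}
We equip the configuration space $X\cong\R^d$ with the quadratic form $\sum2m_j|x_j|^2$, summed over the finite masses, so that $T=-\Delta$. For a pair $a=(j,k)$, let $X_a=\{x_j=x_k\}$ and $X^a=X_a^\perp$. Then $X^a\cap X^b=\{0\}$ for $a\neq b$. The orthogonal projection $x^a$ of $x$ on $X^a$ is identified isometrically with $\sqrt{2m_{jk}}\,(x_j-x_k)\in\R^3$. With $c_a=\sqrt{2m_{jk}}\,c_{jk}$ we have
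\[
V(x)=\sum_a\Big(\frac{c_a}{|x^a|}+v_a(x^a)\Big),
\]
and \eqref{contact} reads
\begin{equation}\label{contact2}
\Gamma(\varphi,\psi)=\sqrt{\frac2\pi}\,\zeta(3/2)\sum_ac_a^2\int_{X_a}\bar\varphi\psi.
\end{equation}
Set $\rho(x)=1+\sum_a|x^a|^{-1}$, and $f_a(y)=\|f(y+\cdot)\|_{L^2(X_a)}$ for $y\in X^a$. The Hardy and Sobolev inequalities in $\R^3$ give
\begin{equation}\label{hardy}
\|\rho f\|\lesssim\|f\|_{H^1},\qquad \sup_y f_a(y)\lesssim\|f\|_{H^2}.
\end{equation}
In particular $\Gamma$ is continuous on $H^2$, the domain of $H$. The right-hand side of \eqref{limit} does not depend on the diagonalizing basis. Since $H$ and $\Gamma$ are real, in proving Theorem \ref{main} we take the $\psi_l$ real valued.

For $s\in\R$ let $D_sf(x)=e^{ds/2}f(e^sx)$, so that $D_sHD_s^{-1}=e^{-2s}T+V(e^s\cdot)$. Fix a small $s_0>0$. Let $\cD$ be the space of $f\in L^2$ such that $s\mapsto D_sf$ extends holomorphically to $|\Im s|<s_0$. It is dense, and closed under complex conjugation. For $0<\theta<s_0$ we write
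\[
f^\theta=D_{i\theta}f,\quad T_\theta=e^{-2i\theta}T,\quad V_\theta=V(e^{i\theta}\cdot),\quad H(\theta)=T_\theta+V_\theta.
\]
We have $|V_\theta|\lesssim\rho$. By analytic continuation, $(g^\theta,f^\theta)=(g,f)$ for $f,g\in\cD$. Our pair potentials are dilation analytic, so the Balslev--Combes theorem applies (\cite{BC,Simon73}, \cite[Sections XIII.10--11]{RS}). We need the following part of it.

\begin{proposition}\label{bc}
For small $\theta>0$, the operator $H(\theta)$, with domain $H^2$, has its spectrum in $\Im z\leq0$. The point $E$ is isolated in this spectrum. The functions $\psi_l$ belong to $\cD$ and satisfy $H(\theta)\psi_l^\theta=E\psi_l^\theta$, and the $\psi_l^\theta$ span the range of the Riesz projection $P$ of $H(\theta)$ at $E$.
\end{proposition}

Let $\Psi:\C^M\to L^2$ be the map with columns $\psi_l^\theta$. Then $\Psi^t\Psi=I$. Since $P$ is symmetric, $P=\Psi\Psi^t$. By the eigenvalue equation, $s\mapsto D_s\psi_l$ is holomorphic with values in $H^2$. As $\dim X_a=d-3$, continuation from real $s$ gives
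\begin{equation}\label{trace}
\int_{X_a}\psi_k^\theta\psi_l^\theta=e^{3i\theta}\int_{X_a}\psi_k\psi_l.
\end{equation}

We also need an estimate for Gaussian convolutions against singular weights.

\begin{lemma}\label{gauss}
Let $p_\tau(x)=\tau^{-d/2}e^{-c|x|^2/\tau}$, with $c>0$, and let $0\leq\beta<3/2$. Then
\[
\|\rho^\beta(p_\tau*|f|)\|\lesssim\min\{\tau^{-\beta/2}\|f\|,\|f\|_{H^2}\}.
\]
\end{lemma}
\begin{proof}
It suffices to treat the weight $|x^a|^{-\beta}$. By Minkowski's inequality and Young's inequality on $X_a$, we have to bound the $L^2(\R^3)$ norm of $|y|^{-\beta}(\tilde p_\tau*f_a)$, where $\tilde p_\tau$ is the corresponding Gaussian on $\R^3$.

For the first bound, scaling reduces us to $\tau=1$. Let $W(L^p,L^q)$ be the Wiener amalgam space of functions whose $L^p$ norms on the unit lattice cubes form an $\ell^q$ sequence. We have $\tilde p_1\in W(L^\infty,L^1)$ and $W(L^\infty,L^1)*L^2\hookrightarrow W(L^\infty,L^2)$; see \cite{Fei} or \cite[Lemma 2.1]{CN}. Since $|y|^{-\beta}\in W(L^2,L^\infty)$, H\"older's inequality gives the bound.

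For the second bound, \eqref{hardy} controls the norm of $\tilde p_\tau*f_a$ in $L^2\cap L^\infty$ by $\|f\|_{H^2}$, and $|y|^{-\beta}\in L^\infty+L^2$.
\end{proof}

\section{One-step estimates}
In this section and the next, $U_\tau$ is the step \eqref{strang}. We construct its complex dilation and expand it to second order in the potential.

\begin{proposition}\label{step}
Let $\theta>0$ be small enough, and set $S=e^{-i\tau T_\theta/2}$. For $0<\tau\leq1$ there is a bounded symmetric operator $U_{\tau,\theta}$ on $L^2$ such that
\begin{equation}\label{powers}
(g,U_\tau^nf)=(g^\theta,U_{\tau,\theta}^nf^\theta),\qquad f,g\in\cD,\ n\geq0.
\end{equation}
It has the form
\begin{equation}\label{expansion}
U_{\tau,\theta}=S\Big(1-i\tau V_\theta-\frac{\tau^2}2V_\theta^2\Big)S+R,
\end{equation}
where, with $[f]_\tau=\min\{\tau^{-2/3}\|f\|,\|f\|_{H^2}\}$,
\begin{equation}\label{remainder}
|(g,Rf)|\lesssim\tau^{8/3}[f]_\tau[g]_\tau.
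\end{equation}
\end{proposition}
The symbol of $S$ has modulus $e^{-\tau|\xi|^2\sin(2\theta)/2}$, so $V_\theta S$ is bounded by \eqref{hardy}. In \eqref{expansion}, $SV_\theta^2S$ means $(V_\theta S)^tV_\theta S$.

\begin{proof}
\emph{The contour.} By Lemma \ref{graf}, there is a smooth map $w:X\to X$, bounded together with its derivatives, such that $w(x)^a=x^a$ whenever $|x^a|\leq1$. For complex $s$ with $|s|\leq1$, set
\[
\phi_s(x)=x+(e^s-1)\big(x-\sqrt\tau\,w(x/\sqrt\tau)\big).
\]
Then $\phi_s(x)^a=x^a$ for $|x^a|\leq\sqrt\tau$. Hence, for all $x$,
\begin{equation}\label{contour}
\begin{gathered}
|\phi_s(x)^a-x^a|\lesssim|s||x^a|,\qquad \|\phi_s'(x)-I\|\lesssim|s|,\\
|e^{-s}\phi_s(x)-x|\lesssim\sqrt\tau.
\end{gathered}
\end{equation}
We can therefore choose $s_1<\min\{s_0,\pi/8\}$, independent of $\tau$, so that the following holds for $|s|<s_1$. If $s$ is real, $\phi_s$ is an orientation preserving diffeomorphism of $X$. If $x^a\neq0$, then $\phi_s(x)^a$ lies in the cone \eqref{cone}. The function $\widetilde V_s=V\circ\phi_s$ is holomorphic in $s$ for almost every $x$, and
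\begin{equation}\label{vtilde}
|\widetilde V_s|\lesssim\rho,\qquad|\Im\widetilde V_s|\lesssim\tau^{-1/2}.
\end{equation}
The last bound holds because the $a$-th term of $\widetilde V_s$ is real where $|x^a|\leq\sqrt\tau$. In particular, $e^{-i\tau\widetilde V_s}$ is uniformly bounded. We fix $0<\theta<s_1$.

\emph{The kernels.} Let $0\leq\epsilon\leq1$ and $\alpha_s=e^{-2s}(i+\epsilon)\tau/2$. Then $\Re\alpha_s>0$ on the convex open set
\[
\Omega_\epsilon=\{s:\ |s|<s_1,\ 2\Im s>-\arctan\epsilon\}.
\]
This set contains $i\theta$, and for $\epsilon>0$ it also contains a real interval. For $s\in\Omega_\epsilon$ define
\[
K_sf(x)=(4\pi\alpha_s)^{-d/2}\int_X\exp\Big(-\frac{(e^{-s}\phi_s(x)-y)^2}{4\alpha_s}\Big)f(y)\,dy.
\]
By the last estimate in \eqref{contour}, the real part of the exponent is at most $C-c|x-y|^2/\tau$. Thus
\begin{equation}\label{domination}
|K_sf|\lesssim p_\tau*|f|.
\end{equation}
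The constants are locally uniform in $s\in\Omega_\epsilon$, and at $s=i\theta$ they are uniform in $\epsilon\in[0,1]$. At $s=i\theta$ the same bound holds for $\partial_\epsilon K_sf$, with a smaller $c$.

Let $J_s=\det(e^{-s}\phi_s')$, which is bounded. For $\chi(y)=e^{-i\tau y}$, or $\chi$ a polynomial of degree at most two, define $\cU_s[\chi]$ by
\[
(g,\cU_s[\chi]f)=\int_X(K_sg)(K_sf)\,\chi(\widetilde V_s)\,J_s\,dx.
\]
By \eqref{vtilde}, \eqref{domination} and Lemma \ref{gauss} with $\beta=1$, this is a bounded symmetric operator, holomorphic in $s\in\Omega_\epsilon$. At $s=i\theta$ it is norm continuous in $\epsilon\in[0,1]$.

\emph{Analytic continuation.} Let $\epsilon>0$. For real $s$ we have $K_sf=(e^{-\alpha_sT}f)\circ(e^{-s}\phi_s)$, and a change of variables gives
\begin{equation}\label{real}
\cU_s[\chi]=e^{-\alpha_sT}\chi\big(V(e^s\cdot)\big)e^{-\alpha_sT}=D_s\,\cU_0[\chi]\,D_s^{-1}.
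\end{equation}
If $\chi$ is a polynomial, the middle expression is holomorphic in $\Omega_\epsilon$. The first equality then persists at $s=i\theta$, and by continuity it holds there for $\epsilon=0$ as well.

If $\chi(y)=e^{-i\tau y}$ and $f,g\in\cD$, the function $(D_sg,\cU_s[\chi]^nD_sf)$ is holomorphic in $\Omega_\epsilon$. By \eqref{real} it is constant for real $s$. Hence
\[
(g,\cU_0[\chi]^nf)=(g^\theta,\cU_{i\theta}[\chi]^nf^\theta).
\]
As $\epsilon\to0$, the contraction $\cU_0[\chi]$ tends strongly to $U_\tau$. So \eqref{powers} holds if we define $U_{\tau,\theta}$ to be $\cU_{i\theta}[\chi]$ at $\epsilon=0$.

\emph{The remainder.} When $\Im y$ is bounded,
\[
|e^{-iy}-1+iy+y^2/2|\lesssim\min\{|y|^2,|y|^3\}\leq|y|^{8/3}.
\]
We apply this to $y=\tau\widetilde V_{i\theta}$, and use the first equality in \eqref{real} for the Taylor polynomial. We obtain \eqref{expansion} with
\[
|(g,Rf)|\lesssim\tau^{8/3}\|\rho^{4/3}K_{i\theta}f\|\,\|\rho^{4/3}K_{i\theta}g\|.
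\]
Lemma \ref{gauss} with $\beta=4/3$ now gives \eqref{remainder}.
\end{proof}

\section{Resolvent estimates}
Here we prove Theorem \ref{main}. We fix $\theta$ as in Propositions \ref{bc} and \ref{step}, and assume $\tau|E|\leq1$. Set
\[
Y=\tau(T_\theta-E),\qquad\Sigma=e^{-iY/2},\qquad\Lambda=\big(1+\min\{T,1/\tau\}\big)^{1/2}.
\]
The role of $H(\theta)-E$ is played by the bounded symmetric operator
\[
B=\frac{1-e^{i\tau E}U_{\tau,\theta}}{i\tau}=B_0+B_1.
\]
By Proposition \ref{step}, we may take
\[
B_0=\frac{1-\Sigma^2}{i\tau},\qquad B_1=\Sigma\Big(V_\theta-\frac{i\tau}2V_\theta^2\Big)\Sigma+R',
\]
where
\begin{equation}\label{rprime}
\begin{gathered}
\|R'\|\lesssim\tau^{1/3},\qquad\|R'f\|\lesssim\tau\|f\|_{H^2},\\
|(g,R'f)|\lesssim\tau^{5/3}\|f\|_{H^2}\|g\|_{H^2}.
\end{gathered}
\end{equation}
Since $|\Sigma^2|=e^{-\tau T\sin2\theta}$, using \eqref{hardy} we also get
\begin{equation}\label{basic}
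\begin{gathered}
\Re(iB_0)\gtrsim\min\{T,1/\tau\},\\
\|V_\theta\Sigma\Lambda^{-1}\|\lesssim1,\qquad\|V_\theta\Sigma\|\lesssim\tau^{-1/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{apriori}
{\rm(i)} There is $\delta>0$ such that, for small $\tau$ and $|\mu|\leq\delta$, the inverse $G(\mu)=(B+P-\mu)^{-1}$ exists and satisfies $\|\Lambda G(\mu)\Lambda\|\lesssim1$.

{\rm(ii)} Let $\sigma_0>0$. For small $\tau$, the operator $B-i\sigma$ is invertible for all $\sigma\geq\sigma_0$.
\end{lemma}
\begin{proof}
Let $Q$ be $P$ or $0$, and let $\mu$ range over a compact set on which $H(\theta)-E+Q-\mu$ is invertible. Put $A=B_0-i$ and $A_0=T_\theta-E-i$. Their symbols lie in the lower half-plane, where we use the principal square root. By \eqref{basic}, $|A|\gtrsim\Lambda^2$. We have
\begin{equation}\label{factor}
A^{-1/2}(B+Q-\mu)A^{-1/2}=1+A^{-1/2}(B_1+Q+i-\mu)A^{-1/2}.
\end{equation}

The symbols of $A^{-1/2}$ and of $Z=\Sigma A^{-1/2}$ converge locally uniformly to that of $Z_0=A_0^{-1/2}$, and they are $O((1+|\xi|)^{-1}+\tau^{1/2})$. Hence both operators tend to $Z_0$ in norm. Since $V_\theta Z$ and $V_\theta Z_0$ are uniformly bounded,
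\[
ZV_\theta Z-Z_0V_\theta Z_0=(Z-Z_0)V_\theta Z+(V_\theta Z_0)^t(Z-Z_0)\longrightarrow0
\]
in norm. The terms $\tau ZV_\theta^2Z$ and $R'$ also tend to $0$. Therefore \eqref{factor} converges in norm, uniformly in $\mu$, to $1+Z_0Z_1$, where $Z_1=(V_\theta+Q+i-\mu)Z_0$ is bounded. This limit is invertible, because so is
\[
1+Z_1Z_0=(H(\theta)-E+Q-\mu)A_0^{-1}.
\]
It follows that $\|\Lambda(B+Q-\mu)^{-1}\Lambda\|\lesssim1$ for small $\tau$.

By Proposition \ref{bc}, this applies to $Q=P$ and a small disc around $0$, which proves (i). It also applies to $Q=0$ and $\mu=i\sigma$, with $\sigma$ in any compact subset of $(0,\infty)$. Finally, \eqref{rprime} and \eqref{basic} give $\|B_1\Lambda^{-1}\|\lesssim1$, and $\|\Lambda(B_0-i\sigma)^{-1}\|\lesssim\sigma^{-1/2}$ for $\sigma\geq1$. So a Neumann series inverts $B-i\sigma$ for all $\sigma$ above a constant independent of $\tau$. This proves (ii).
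\end{proof}

The next lemma shows that the high frequencies of $V_\theta f$ depend, to leading order, only on the traces of $f$ on the collision planes.

\begin{lemma}\label{tail}
Let $q$ be continuous on $[0,\infty)$, with $|q(r)|\lesssim\min\{r,1\}$. For $f,g\in H^2$,
\[
\lim_{\tau\to0}\tau^{-1/2}(V_\theta g,q(\tau T)V_\theta f)=8e^{-2i\theta}\int_0^\infty\frac{q(r^2)}{r^2}\,dr\ \sum_ac_a^2\int_{X_a}fg.
\]
\end{lemma}
\begin{proof}
Let $\|u\|_\tau=\|\min\{\tau T,1\}^{1/2}u\|$. This norm is bounded by $\|u\|$ and by $\tau^{1/2}\|\nabla u\|$, and $|(u',q(\tau T)u)|\lesssim\|u\|_\tau\|u'\|_\tau$. With $\chi=\min\{|x^a|^{-1},\tau^{-1/2}\}$, the estimates \eqref{hardy} give
\begin{align*}
\|(|x^a|^{-1}-\chi)f\|&\leq\big\||y|^{-1}\big\|_{L^2(|y|<\sqrt\tau)}\sup f_a\lesssim\tau^{1/4}\|f\|_{H^2},\\
\|\nabla(\chi f)\|&\leq\big\||y|^{-2}\big\|_{L^2(|y|>\sqrt\tau)}\sup f_a+\|\rho\nabla f\|\lesssim\tau^{-1/4}\|f\|_{H^2}.
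\end{align*}
Hence
\begin{equation}\label{besov}
\big\|f/|x^a|\big\|_\tau\lesssim\tau^{1/4}\|f\|_{H^2}.
\end{equation}
By Cauchy's estimates, the gradient of $v_a(e^{i\theta}y)$ is $O(1/|y|)$. So $v_a(e^{i\theta}x^a)f$ belongs to $H^1$, and its norm $\|\cdot\|_\tau$ is $O(\tau^{1/2})$. We may thus replace $V_\theta$ by $e^{-i\theta}\sum c_a/|x^a|$. By \eqref{besov} and density, we may also assume that $\hat f,\hat g\in C_0^\infty$.

Write $\xi=(\eta,\xi')\in X^a\times X_a$. The Fourier transform of $f/|x^a|$ is
\[
\frac1{(2\pi)^3}\int_{X^a}\frac{4\pi\hat f(\eta',\xi')}{|\eta-\eta'|^2}\,d\eta'.
\]
It is bounded, and it vanishes for $|\xi'|\geq C$. For $|\eta|\geq1$ it equals
\[
4\pi|\eta|^{-2}\,\widehat{f|_{X_a}}(\xi')+O(|\eta|^{-3}).
\]
If $a\neq b$, then $X^a\cap X^b=\{0\}$, so the Fourier supports of $f/|x^a|$ and $g/|x^b|$ lie in neighbourhoods of $X^a$ and $X^b$ with bounded intersection. The corresponding term is $O(\tau)$. If $a=b$, the region $|\eta|\leq1$ contributes $O(\tau)$ as well. In the remaining region we rescale $\eta$ by $\tau^{-1/2}$. Dominated convergence and Plancherel's theorem on $X_a$ give
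\[
\tau^{-1/2}\Big(\frac g{|x^a|},q(\tau T)\frac f{|x^a|}\Big)\longrightarrow\frac{(4\pi)^2}{(2\pi)^3}\int_{\R^3}\frac{q(|\eta|^2)}{|\eta|^4}\,d\eta\int_{X_a}fg.
\]
Polar coordinates conclude the proof.
\end{proof}

We now build approximate eigenvectors of $B$ from the functions
\[
h(y)=\frac{y/2}{\sin(y/2)},\qquad b(y)=\frac12\cot\frac y2-\frac1y,\qquad b_0(y)=b(y)-\frac i2.
\]
This choice corresponds to the tangent form of the eigenvalue equation of a kicked system, due to Fishman, Grempel and Prange \cite{FGP}. Let $\mathbf\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_M)$.

\begin{lemma}\label{quasi}
The map $\Phi=h(Y)\Psi:\C^M\to L^2$ tends to $\Psi$ as $\tau\to0$, and
\[
\|\Lambda^{-1}B\Phi\|\lesssim\tau,\qquad\Phi^tB\Phi=(1-i)\tau^{3/2}\mathbf\Gamma+o(\tau^{3/2}).
\]
\end{lemma}
\begin{proof}
The symbol of $Y$ takes its values in the half-strip
\[
\{t+e^{-2i\theta}r:\ -1\leq t\leq1,\ r\geq0\},
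\]
which stays away from $2\pi\mathbb Z\setminus\{0\}$. There $h$, $b$ and $b'$ are bounded, $b(0)=0$, and $|b_0(y)|\lesssim(1+|y|)^{-1}$. In particular, the columns of $\Phi$ are bounded in $H^2$, and $\Phi\to\Psi$ by dominated convergence.

Put $u=V_\theta\Psi$. The eigenvalue equation reads $Y\Psi=-\tau u$. From the identities
\[
(1-e^{-iy})h(y)=iye^{-iy/2},\qquad e^{-iy/2}h(y)=1+yb_0(y)
\]
we deduce
\[
B_0\Phi=-\Sigma u,\qquad V_\theta\Sigma\Phi=u-u_1,\qquad u_1:=\tau V_\theta b_0(Y)u.
\]
The function $\tau^{1/2}(1+|\xi|)/(1+\tau|\xi|^2)$ is uniformly bounded and tends to $0$ pointwise. So \eqref{hardy} and dominated convergence give $\|u_1\|=o(\tau^{1/2})$. Adding up the terms of $B\Phi$, we find
\[
B\Phi=-\tau(V_\theta\Sigma)^t\Big(b(Y)u-\frac i2u_1\Big)+R'\Phi.
\]
By \eqref{rprime} and \eqref{basic}, this implies $\|\Lambda^{-1}B\Phi\|\lesssim\tau$. Since $b(Y)=b(\tau T_\theta)+O(\tau)$, it also implies
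\begin{align*}
\Phi^tB\Phi&=-\tau(u-u_1)^t\Big(b(Y)u-\frac i2u_1\Big)+O(\tau^{5/3})\\
&=-\tau\,u^tb(\tau T_\theta)u+o(\tau^{3/2}).
\end{align*}

We apply Lemma \ref{tail} with $q(r)=b(e^{-2i\theta}r)$. The integral
\[
I(\omega)=\int_0^\infty b(\omega r^2)\,r^{-2}\,dr
\]
is holomorphic in $\Im\omega<0$ and homogeneous of degree $1/2$. Hence $I(\omega)=(i\omega)^{1/2}I(-i)$. The expansion $b(y)=\sum_{k\geq1}2y/(y^2-4\pi^2k^2)$ gives
\[
I(-i)=\sum_{k\geq1}\int_0^\infty\frac{2i\,dr}{r^4+4\pi^2k^2}=\frac{i\pi}{\sqrt2}\sum_{k\geq1}(2\pi k)^{-3/2}=\frac{i\,\zeta(3/2)}{4\sqrt\pi}.
\]
By \eqref{trace}, the $(k,l)$ entry of $\tau^{-3/2}\Phi^tB\Phi$ therefore tends to the product of $\sum_ac_a^2\int_{X_a}\psi_k\psi_l$ and
\[
-8e^{-2i\theta}\cdot e^{i\pi/4-i\theta}\,\frac{i\,\zeta(3/2)}{4\sqrt\pi}\cdot e^{3i\theta}=(1-i)\sqrt{\frac2\pi}\,\zeta(3/2).
\]
In view of \eqref{contact2}, this is the claim.
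\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Reduction to a matrix.} For $|\mu|\leq\delta$ write $G=G(\mu)$, and consider the holomorphic $M\times M$ matrix $F(\mu)=I-\Psi^tG\Psi$. We have $B-\mu=G^{-1}-\Psi\Psi^t$. Hence $B-\mu$ is invertible whenever $F(\mu)$ is, and then
\begin{equation}\label{woodbury}
(B-\mu)^{-1}=G+G\Psi F(\mu)^{-1}(G\Psi)^t.
\end{equation}
Set $L=\Psi^t\Phi$ and $\cE=(B-\mu)\Phi$, so that
\begin{equation}\label{psiL}
\Psi L=G^{-1}\Phi-\cE.
\end{equation}
We insert this twice in $(\Psi L)^tG\Psi L$, and use the symmetry of $G$ and the identity $\Phi^tG^{-1}\Phi=\Phi^t\cE+L^tL$. The result is
\[
L^tF(\mu)L=\Phi^t(B-\mu)\Phi-\cE^tG\cE.
\]
By Lemma \ref{quasi}, $L$ and $\Phi^t\Phi$ tend to $I$, and $\|\Lambda^{-1}\cE\|\lesssim\tau+|\mu|$. Lemma \ref{apriori}(i) then bounds $\cE^tG\cE$ by $C(\tau^2+|\mu|^2)$. Thus
\begin{equation}\label{F}
\big\|F(\mu)-(1-i)\tau^{3/2}\mathbf\Gamma+\mu\big\|\leq o(1)\,(\tau^{3/2}+|\mu|)+C|\mu|^2,
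\end{equation}
where $o(1)$ tends to $0$ with $\tau$, uniformly in $\mu$.

Decrease $\delta$ so that $C\delta\leq1/4$. For a large constant $C_1$ and small $\tau$, \eqref{F} shows that $F(\mu)$ is invertible when $C_1\tau^{3/2}\leq|\mu|\leq\delta$. It also shows that
\[
\tau^{-3/2}F(\tau^{3/2}\kappa)\longrightarrow(1-i)\mathbf\Gamma-\kappa
\]
locally uniformly in $\kappa\in\C$. By Hurwitz's theorem, $\det F$ has exactly $M$ zeros in $|\mu|\leq\delta$, counted with multiplicity, and they satisfy
\begin{equation}\label{mul}
\mu_l=(1-i)\gamma_l\tau^{3/2}+o(\tau^{3/2}).
\end{equation}
For $\mu=O(\tau^{3/2})$, \eqref{psiL} gives $G\Psi L=\Phi-G\cE\to\Psi$. Hence \eqref{woodbury} yields
\begin{equation}\label{normlimit}
\tau^{3/2}(B-\tau^{3/2}\kappa)^{-1}\longrightarrow\Psi\big((1-i)\mathbf\Gamma-\kappa\big)^{-1}\Psi^t
\end{equation}
in norm, locally uniformly away from the points $(1-i)\gamma_l$.

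\emph{Return to the unitary step.} Let $f,g\in\cD$. Put $\lambda=e^{-i\tau z}$, and define $\mu=\mu(z)$ by $1-i\tau\mu=e^{-i\tau(z-E)}$. Then $\lambda-U_{\tau,\theta}=i\tau e^{-i\tau E}(B-\mu)$. For large $\Im z$, \eqref{powers} and the Neumann series give
\begin{equation}\label{continuation}
i\tau\lambda\,\langle g,(\lambda-U_\tau)^{-1}f\rangle=(1-i\tau\mu)\big((\bar g)^\theta,(B-\mu)^{-1}f^\theta\big).
\end{equation}
The left-hand side is holomorphic in $\Im z>0$. At $z=E+iy$ with $y>0$, we have $\mu=i\sigma$, where $\sigma=(e^{\tau y}-1)/\tau\geq y$. By Lemma \ref{apriori}(ii), the right-hand side is holomorphic near the half-line $y\geq\delta/4$, so \eqref{continuation} holds near $E+i\delta/4$. For small $\tau$, the map $z\mapsto\mu(z)$ sends the disc $|z-E|<\delta/2$ injectively into $|\mu|<\delta$. Therefore \eqref{continuation} gives a meromorphic continuation to this disc, with poles only where $\mu(z)=\mu_l$.

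Finally, the identity $i/(1-e^{-iy})=1/y+b(y)+i/2$ gives
\[
(H_\tau-z)^{-1}=i\tau\lambda(\lambda-U_\tau)^{-1}-\tau\,b\big(\tau(H_\tau-z)\big)-\frac{i\tau}2.
\]
Since $\|\tau H_\tau\|\leq\pi$, the last two terms are holomorphic and $O(\tau)$ for $|z|\leq1/\tau$. As $\mu(z)=(z-E)(1+O(\tau))$ in the disc, \eqref{res} follows from \eqref{mul}. The limit \eqref{limit} follows from \eqref{normlimit}, because $((\bar g)^\theta,\psi_l^\theta)=\langle g,\psi_l\rangle$ and $(\psi_l^\theta,f^\theta)=\langle\psi_l,f\rangle$.
\end{proof}

\section{The decay law and sharpness of the time scale}\label{sharp}
From now on $U_\tau$ is any of the steps \eqref{strang}, \eqref{others}. For $f\in L^2$, let $\nu_{\tau,f}$ be the spectral measure of $\tau^{-3/2}(H_\tau-E)$ in the state $f$. We first find its limit for an arbitrary $f$.

\begin{proposition}\label{measures}
As $\tau\to0$, the measure $\nu_{\tau,f}$ converges vaguely to
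\[
\nu_f=\sum_{l=1}^M|\langle\psi_l,f\rangle|^2\,\mathcal L_{\gamma_l}.
\]
On compact subsets of $\R\setminus\{0\}$ the convergence is in total variation.
\end{proposition}
\begin{proof}
Suppose first that $U_\tau$ is \eqref{strang} and $f\in\cD$. For $g=f$ and $\Im\kappa>0$, \eqref{limit} says that the Stieltjes transform of $\nu_{\tau,f}$ tends to that of $\nu_f$. This gives vague convergence. A compact interval in $\R\setminus\{0\}$ contains none of the points $(1-i)\gamma_l$. For small $\tau$ the Stieltjes transforms thus extend holomorphically across it, and they converge uniformly there. By the Stieltjes inversion formula, $\nu_{\tau,f}$ has a density on the interval, which converges uniformly to that of $\nu_f$.

The total variation of $\nu_{\tau,f}-\nu_{\tau,f'}$ is at most $(\|f\|+\|f'\|)\|f-f'\|$, and the same holds for $\nu_f-\nu_{f'}$. So the result extends to all $f\in L^2$, and to families $f_\tau\to f$. Each step in \eqref{others} is conjugate to \eqref{strang} by $e^{\pm i\tau T/2}$ or by $e^{-i\tau V/2}e^{-i\tau T/2}$. These unitary operators tend strongly to the identity, which proves the remaining cases.
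\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Both $\nu_{\tau,\psi}$ and $\nu_\psi=\mathcal L_\gamma$ are probability measures, so vague convergence implies weak convergence. If $\gamma>0$, compact subsets of $\R\setminus\{0\}$ carry all but an arbitrarily small part of $\mathcal L_\gamma$. Hence the convergence is in total variation on $\R$. Now
\[
\langle\psi,U_\tau^n\psi\rangle=e^{-in\tau E}\int e^{-in\tau^{5/2}x}\,d\nu_{\tau,\psi}(x),
\]
while $\int e^{-isx}\,d\mathcal L_\gamma(x)=e^{-is(1-i)\gamma}$ for $s\geq0$. The supremum in \eqref{law} is therefore at most the total variation of $\nu_{\tau,\psi}-\mathcal L_\gamma$.
\end{proof}

\begin{corollary}[Sharpness of the time scale]\label{longtime}
Let $\psi=\psi_l$ with $\gamma=\gamma_l>0$. Put $t=n\tau$ and $s=\gamma t\tau^{3/2}$. As $\tau\to0$,
\begin{equation}\label{error}
\|U_\tau^n\psi-e^{-itH}\psi\|^2=2-2e^{-s}\cos s+o(1),
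\end{equation}
uniformly in $n\geq0$. Consequently, along any sequence with $\tau\to0$, the error tends to $0$ if and only if $t\tau^{3/2}\to0$.
\end{corollary}
\begin{proof}
The left-hand side of \eqref{error} is $2-2\Re\big(e^{itE}\langle\psi,U_\tau^n\psi\rangle\big)$, to which we apply \eqref{law}. The function $1-e^{-s}\cos s$ vanishes at $0$, and is bounded below by a positive constant on $[s',\infty)$ for each $s'>0$.
\end{proof}

In terms of the number of steps, the condition is $n\gg t^{5/3}$, whereas \eqref{quarter} asks for $n\gg t^5$.

\section{An application to quantum phase estimation}\label{appl}
Let $\psi=\psi_l$ with $\gamma=\gamma_l>0$. Let $\mathsf E_\tau$ be the outcome of a measurement of $H_\tau$ in the state $\psi$. This is what phase estimation with the step $U_\tau$ returns in the limit of infinite resolution.

\begin{theorem}\label{qpe}
As $\tau\to0$ we have, uniformly in $x\in\R$,
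\begin{equation}\label{cdf}
\mathbb P\big(\mathsf E_\tau\leq E+x\gamma\tau^{3/2}\big)=\frac12+\frac1\pi\arctan(x-1)+o(1).
\end{equation}
In particular:

{\rm(i)} the median of $\mathsf E_\tau$ is $E+\gamma\tau^{3/2}+o(\tau^{3/2})$, and its first quartile is $E+o(\tau^{3/2})$;

{\rm(ii)} uniformly in $\varepsilon>0$,
\[
\sup_{E'\in\R}\mathbb P\big(|\mathsf E_\tau-E'|\leq\varepsilon\big)=\frac2\pi\arctan\frac{\varepsilon}{\gamma\tau^{3/2}}+o(1).
\]
\end{theorem}
\begin{proof}
The law of $\tau^{-3/2}(\mathsf E_\tau-E)$ is $\nu_{\tau,\psi}$, so \eqref{cdf} follows from Theorem \ref{decay} by integrating \eqref{cauchy}. The limit in \eqref{cdf} is strictly increasing. It equals $1/2$ at $x=1$ and $1/4$ at $x=0$, which gives (i). Among intervals of a given length, the one centred at $\gamma$ has the largest $\mathcal L_\gamma$-measure, which gives (ii).
\end{proof}

\begin{remark}
By \eqref{cdf}, a step $\tau=c\,\varepsilon^{2/3}$, with $c$ small, gives accuracy $\varepsilon$ with any prescribed probability less than one. By {\rm(ii)}, a small step of larger order cannot achieve this in a single measurement, even if the shift is known and subtracted. Phase estimation resolves $H_\tau$ to within $\varepsilon$ using $O(1/(\varepsilon\tau))$ controlled applications of $U_\tau$ {\rm\cite[Section 5.2]{NC}}. The total cost is thus $O(\varepsilon^{-5/3})$ Trotter steps, in place of the $O(\varepsilon^{-5})$ obtained from \eqref{quarter}.
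\end{remark}

\appendix
\section{Graf's construction}
The following is a simple form of the construction in \cite{Graf}. We include the proof for completeness.

\begin{lemma}\label{graf}
There is a smooth map $w:X\to X$, bounded together with all its derivatives, such that $w(x)^a=x^a$ whenever $|x^a|\leq1$.
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be the finite family of all sums of spaces $X^a$, including $\{0\}$. Denote by $x^Y$ the orthogonal projection of $x$ on $Y\in\mathcal Y$. By the equivalence of norms on $Y+X^a$, there is $C_0$ such that
\[
|x^{Y+X^a}|\leq C_0(|x^Y|+|x^a|)
\]
for all $x$, $Y$ and $a$. Choose $r>1$ with $\sqrt{r^2-1}>3C_0$, and put $r_Y=r^{\dim Y}$. For $x\in X$, let $Y=Y(x)$ be the first element of $\mathcal Y$, in a fixed ordering, which maximizes $r_Y^2-|x^Y|^2$.

Comparison with $\{0\}$ shows that $|x^Y|\leq r_Y$. If $X^a\not\subset Y$, comparison with $Y+X^a$ gives $|x^{Y+X^a}|^2\geq(r^2-1)r_Y^2$, whence $|x^a|>2r_Y\geq2$. So $w_0(x)=x^{Y(x)}$ is bounded and measurable, and $w_0(x)^a=x^a$ whenever $|x^a|\leq2$. The convolution $w$ of $w_0$ with a smooth even probability density, supported in the unit ball, has the required properties.
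\end{proof}

\end{document}
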